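\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[hmargin=1in,vmargin=.75in]{geometry}
\usepackage{algorithm,algpseudocode}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]

\newcommand{\bg}{\bm{g}}
\newcommand{\bu}{\bm{u}}
\newcommand{\BA}{\bm{A}}
\newcommand{\BB}{\bm{B}}
\newcommand{\BD}{\bm{D}}
\newcommand{\BE}{\bm{E}}
\newcommand{\BG}{\bm{G}}
\newcommand{\BH}{\bm{H}}
\newcommand{\BM}{\bm{M}}
\newcommand{\BO}{\bm{O}}
\newcommand{\BQ}{\bm{Q}}
\newcommand{\BR}{\bm{R}}
\newcommand{\BS}{\bm{S}}
\newcommand{\BT}{\bm{T}}
\newcommand{\BU}{\bm{U}}
\newcommand{\BW}{\bm{W}}
\newcommand{\BX}{\bm{X}}
\newcommand{\BY}{\bm{Y}}
\newcommand{\BZ}{\bm{Z}}
\newcommand{\BPhi}{\bm{\Phi}}
\newcommand{\BPi}{\bm{\Pi}}
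\newcommand{\BGamma}{\bm{\Gamma}}
\newcommand{\BDelta}{\bm{\Delta}}
\newcommand{\BLambda}{\bm{\Lambda}}
\newcommand{\hS}{\widehat{\bm{S}}}
\newcommand{\hG}{\widehat{\bm{G}}}
\newcommand{\I}{\bm{I}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\tN}{\widetilde{\mathcal{N}}}
\newcommand{\lag}{\langle}
\newcommand{\rag}{\rangle}
\renewcommand{\Pr}{\mathbb{P}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Od}{O}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\blkdiag}{blkdiag}

\begin{document}

\title{\bf A Short Proof of the Performance Guarantees for \\ Orthogonal Group Synchronization \\ via Concentration of Measure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When can the maximum likelihood estimator of $n$ orthogonal $d\times d$ matrices be computed from their pairwise products in Gaussian noise? Ling proved that for noise strength $\sigma\lesssim \sqrt{n}/(d+\sqrt{d\log n})$ the semidefinite relaxation is tight, and that the generalized power method with spectral initialization converges linearly to the estimator. We give a short proof of these results, including the block-wise error bound. It needs no leave-one-out construction, no eigenvector perturbation theory, and no probabilistic control of the iterates. Symmetry and Gaussian concentration show that if a dual certificate with a margin exists with probability $1/2$, then it exists with probability $1-n^{-2}$. Continuity in $\sigma$ removes the hypothesis. A small variation proves tightness for $\sigma\lesssim\sqrt{n}/(\sqrt{d}+\sqrt{\log n})$, which gains a factor of $\sqrt{d}$.
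\end{abstract}

\section{Introduction}

In group synchronization, one observes noisy versions of the ratios $g_ig_j^{-1}$ of $n$ unknown group elements and asks for the elements themselves. Problems of this kind arise in imaging and robotics~\cite{RCBL19,S11}. For the orthogonal group $\Od(d)$, the standard test case is
\begin{equation}\label{eq:model1}
\BA_{ij}=\BG_i\BG_j^{\top}+\sigma\BW_{ij},\qquad \BG_i\in\Od(d),\quad 1\le i<j\le n,
\end{equation}
where the $d\times d$ matrices $\BW_{ij}$ have independent standard normal entries.

The maximum likelihood estimator (MLE) solves a nonconvex program that contains max-cut as the case $d=1$. Ling~\cite{L22} showed that, up to a nearly optimal noise strength, it is nevertheless found both by a semidefinite program (SDP) and by the generalized power method (GPM). The difficulty is to show that no block row of the noise is strongly correlated with the MLE, although the MLE depends on that row. The proof in~\cite{L22} does this by running $n$ auxiliary copies of the GPM, each with one block row and column of the noise deleted, and following all of them along the iteration. This suggests two questions.
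\begin{center}
\emph{Can the correlation be bounded without decoupling the MLE from the noise?}
\end{center}
It can. The correlation is small on average over the rows for a trivial reason, so by symmetry it is typically small for any given row. Concentration of measure turns ``typically'' into ``with high probability''.
\begin{center}
\emph{Does convergence of the GPM require block-wise control of its iterates?}
\end{center}
It does not. A bound at the MLE alone makes the iteration contract toward the MLE on a Frobenius ball that contains the spectral initialization.

\subsection{Related works}

The SDP approach to phase synchronization goes back to Singer~\cite{S11}. Bandeira, Boumal and Singer~\cite{BBS17} built a dual certificate at the MLE and reduced tightness to the correlation bound described above. They proved it for $\sigma\lesssim n^{1/4}$, and~\cite{L23} extended this to $\Od(d)$. The GPM was analyzed in~\cite{B16,LYS17} for phases and in~\cite{LYS23,ZWS21} for the orthogonal group. Zhong and Boumal~\cite{ZB18} reached $\sigma\lesssim\sqrt{n/\log n}$ for phases by applying the leave-one-out technique to the iterates. Ling~\cite{L22} carried their method over to $\Od(d)$, with a second leave-one-out analysis~\cite{L22b} for the initialization. The recent study~\cite{PHCH26} of a related algorithm follows the same scheme in the same noise range.

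The closest alternative we know is due to Zhang~\cite{Z25}, for phases. He compares fixed points rather than trajectories, replaces the normalization by a Lipschitz map, and applies leave-one-out to that map. He also uses the fact that the contraction estimate needs a lower bound at only one of the two points compared. We use this fact in Lemma~\ref{lem:con}.

Our deterministic ingredients are versions of known ones. The certificate and the comparison in Lemma~\ref{lem:basic} follow~\cite{BBS17,B16,L22,L23}. Lemma~\ref{lem:polar} is a one-sided form of the perturbation bound for the polar factor~\cite{Li95}; see also~\cite{L22,LYS23}. That quadratic growth gives Lipschitz stability of a maximizer is classical~\cite{BS00}. We prove each of these in the form we need. Arguments that propagate a self-improving bound by continuity are familiar from local laws for random matrices~\cite{BK16}.

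Our contribution is Proposition~\ref{prop:key}, which bounds the correlation directly at the MLE by symmetry, concentration and continuity. It makes unnecessary the auxiliary sequences of~\cite{L22} and the induction that couples them, the separate treatment of late iterates, the identification of the limit as a stationary point, the Davis--Kahan theorem, and the block-wise eigenvector bounds of~\cite{L22b}. Beyond linear algebra, we quote only two textbook facts about Gaussian variables, \eqref{eq:norm} and~\eqref{eq:conc}.

\subsection{Organization}
Section~\ref{s:prelim} fixes the model and the algorithm, Section~\ref{s:main} states the results, and Section~\ref{s:proof} proves them. The proof of the theorems of~\cite{L22} ends in Section~\ref{ss:main}. Section~\ref{ss:sharp} contains the extension to stronger noise and is not used elsewhere.

\subsection{Notation}
We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\lag\BX,\BY\rag=\Tr(\BX^{\top}\BY)$, and $\sigma_{\min}$ for the smallest singular value. The relation $\BX\succeq\BY$ means that both matrices are symmetric and $\BX-\BY$ is positive semidefinite. The $i$th $d\times d$ block of $\BX\in\RR^{nd\times d}$ is $\BX_i$ or $[\BX]_i$. The set $\Od(d)^{\otimes n}$ consists of the $\BS\in\RR^{nd\times d}$ with orthogonal blocks; these satisfy $\BS^{\top}\BS=n\I_d$. Throughout, $n\ge2$, $d\ge1$ and $\sigma>0$. The symbol $\lesssim$ hides an absolute constant.

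\section{Preliminaries}\label{s:prelim}

Let $\HH$ be the space of symmetric $nd\times nd$ matrices whose $d\times d$ diagonal blocks vanish. In matrix form the data are
\begin{equation}\label{eq:model}
\BA=\BG\BG^{\top}+\sigma(\BW+\BD),\qquad \BG\in\Od(d)^{\otimes n}.
\end{equation}
Here $\BW\in\HH$ collects the blocks $\BW_{ij}$. The matrix $\BD$ is symmetric and block-diagonal, with independent standard normal entries on and above the diagonal of each block. Thus $\BW+\BD$ is the noise matrix of~\cite{L22}. The proofs also cover $\BD=0$. The MLE and its relaxation are
\begin{align}
&\max~\lag\BA,\BS\BS^{\top}\rag\quad\text{over}\quad\BS\in\Od(d)^{\otimes n},\label{def:od}\\
&\max~\lag\BA,\BX\rag\quad\text{over}\quad\BX\succeq0,~\BX_{ii}=\I_d~(1\le i\le n).\label{def:sdp}
\end{align}
Neither solution set depends on $\BD$, since $\lag\BD,\BX\rag=\Tr\BD$ for every feasible $\BX$.

\begin{definition}[Polar factor]
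For $\BB\in\RR^{d\times d}$, let $\PP(\BB)$ be any maximizer of $\lag\BB,\BR\rag$ over $\BR\in\Od(d)$. Equivalently, it is an orthogonal matrix nearest to $\BB$ in Frobenius norm. The map $\PP_n$ applies $\PP$ to each block of an $nd\times d$ matrix.
\end{definition}
By the singular value decomposition, $\BR\in\Od(d)$ is such a maximizer if and only if $\BB\BR^{\top}\succeq0$, or equivalently $\BR^{\top}\BB\succeq0$. Our results hold however ties are broken.

Solutions are compared in the pseudometric
\[
d_F(\BY,\BX):=\min_{\BQ\in\Od(d)}\|\BY-\BX\BQ\|_F .
\]
The minimizers are the polar factors of $\BX^{\top}\BY$, so they satisfy $(\BX\BQ)^{\top}\BY\succeq0$. Suppose $\BX^{\top}\BX=\BY^{\top}\BY=n\I_d$, and let $s_1,\dots,s_d\in[0,n]$ be the singular values of $\BX^{\top}\BY$. Then
\begin{equation}\label{eq:lift}
n\,d_F(\BY,\BX)^2=2n\sum_{k}(n-s_k)\le2\sum_k(n^2-s_k^2)=\|\BY\BY^{\top}-\BX\BX^{\top}\|_F^2 .
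\end{equation}

\begin{algorithm}[h!]
\caption{The GPM with spectral initialization~\cite{L22,LYS23,ZB18}}\label{algo}
\begin{algorithmic}[1]
\State Let the columns of $\BPhi$ be $d$ leading eigenvectors of $\BA$, scaled so that $\BPhi^{\top}\BPhi=n\I_d$.
\State Set $\BS^0=\PP_n(\BPhi)$ and $\BS^{t+1}=\PP_n(\BA\BS^t)$ for $t\ge0$.
\end{algorithmic}
\end{algorithm}

We use two standard facts. First, consider a symmetric $N\times N$ matrix whose entries on and above the diagonal are independent, each standard normal or zero. Its norm is $\lesssim\sqrt N+t$ with probability at least $1-4e^{-t^2}$~\cite[Corollary 4.4.8]{V18}. Taking $t=2\sqrt{nd}$ gives an absolute constant $K\ge8$ such that
\begin{equation}\label{eq:norm}
\Pr\big(\|\BW\|+\|\BD\|>K\sqrt{nd}\big)\le\tfrac12n^{-2}.
\end{equation}
Second, a standard Gaussian vector $\bg$ satisfies $\Pr(\bg\in\mathcal{B})\,\Pr(\dist(\bg,\mathcal{B})\ge r)\le e^{-r^2/4}$ for every nonempty Borel set $\mathcal{B}$ and every $r>0$~\cite{Le01,M91}. The Frobenius norm on $\HH$ is $\sqrt2$ times the Euclidean norm of the free entries. Hence, for Borel $\mathcal{B}\subset\HH$ and $0<\tau\le\sigma$, with distance measured in Frobenius norm,
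\begin{equation}\label{eq:conc}
\Pr(\tau\BW\in\mathcal{B})\ge\tfrac14\quad\Longrightarrow\quad\Pr\big(\dist(\tau\BW,\mathcal{B})\ge\sigma r\big)\le4e^{-r^2/8}.
\end{equation}

\section{Main theorems}\label{s:main}

The first theorem concerns the relaxation.

\begin{theorem}\label{thm:sdp}
There is an absolute constant $c_0>0$ with the following property. In the model~\eqref{eq:model}, suppose
\begin{equation}\label{eq:sigma}
\sigma\le\frac{c_0\sqrt n}{d+\sqrt{\log n}}.
\end{equation}
Then, with probability at least $1-n^{-2}$, the MLE $\hG$ is unique up to right multiplication by an element of $\Od(d)$, the rank-$d$ matrix $\hG\hG^{\top}$ is the unique solution of~\eqref{def:sdp}, and
\[
\min_{\BQ\in\Od(d)}\max_{1\le i\le n}\|\hG_i-\BG_i\BQ\|_F\lesssim\frac{\sigma(d+\sqrt{\log n})}{\sqrt n}.
\]
\end{theorem}

The second concerns Algorithm~\ref{algo}.

\begin{theorem}\label{thm:main}
Under~\eqref{eq:sigma}, the following holds with probability at least $1-2n^{-2}$. The initialization satisfies $d_F(\BS^0,\BG)\lesssim\sigma d$ and $d_F(\BS^0,\BG)\le0.03\sqrt n$. The iterates converge to an MLE $\BS^{\infty}$, the matrix $\BS^{\infty}(\BS^{\infty})^{\top}$ is the unique solution of~\eqref{def:sdp}, and
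\[
d_F(\BS^t,\BS^{\infty})\le2^{-t}d_F(\BS^0,\BS^{\infty})\qquad\text{for all }t\ge0 .
\]
\end{theorem}

These statements contain Theorems 3.1 and 3.2 of~\cite{L22}. There the hypothesis and the error bound have the larger quantity $\sqrt d(\sqrt d+\sqrt{\log n})$ in place of $d+\sqrt{\log n}$. The initialization bound there is $\epsilon\sqrt{nd}$ with $\epsilon<1/(32\sqrt d)$, and we may take $\epsilon=0.03/\sqrt d$.

Section 3 of~\cite{L22} asks for a guarantee that the MLE can be computed when $\sigma$ is of order $\sqrt{n/d}$, up to logarithms. Our method gives one for the SDP. We are not aware of an earlier proof.

\begin{theorem}\label{thm:sharp}
There is an absolute constant $c_1>0$ such that, if $\sigma\le c_1\sqrt n/(\sqrt d+\sqrt{\log n})$, the conclusions of Theorem~\ref{thm:sdp} hold with the error bound replaced by $\sigma\sqrt{d/n}\,(\sqrt d+\sqrt{\log n})$.
\end{theorem}

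Two questions remain. We do not prove that the GPM converges in the range of Theorem~\ref{thm:sharp}, since the initialization may then lie outside the ball of Lemma~\ref{lem:con}. Also, our proof relies on the symmetry of the model and on Gaussian concentration, so leave-one-out may remain the better tool for other noise models.

\section{Proofs}\label{s:proof}

Let $\BU=\blkdiag(\BG_1,\dots,\BG_n)$. The substitutions $\BA\mapsto\BU^{\top}\BA\BU$, $\BX\mapsto\BU^{\top}\BX\BU$ and $\BS\mapsto\BU^{\top}\BS$ respect both programs, the algorithm and all error measures. They preserve the law of $\BW$. They also leave $\BD$ symmetric and block-diagonal with the same norm, which is all we use about $\BD$. We may therefore assume
\[
\BG=\BZ:=[\I_d,\dots,\I_d]^{\top}.
\]
A \emph{maximizer for} $\BDelta\in\HH$ is an $\BS\in\Od(d)^{\otimes n}$ that maximizes $\lag\BZ\BZ^{\top}+\BDelta,\BS\BS^{\top}\rag$. Maximizers exist by compactness, and the MLEs are the maximizers for $\sigma\BW$. We begin with two elementary inequalities.

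\begin{lemma}\label{lem:polar}
Let $\BR\in\Od(d)$ and $\BH\succeq h\I_d$ with $h>0$. Then $\|\PP(\BB)-\BR\|_F\le2h^{-1}\|\BB-\BH\BR\|_F$ for every $\BB\in\RR^{d\times d}$.
\end{lemma}
\begin{proof}
Put $\BT=\PP(\BB)$. Since $\BR$ and $\BT$ are orthogonal and $\lag\BB,\BR-\BT\rag\le0$,
\[
h\|\BR-\BT\|_F^2\le\lag\BH(\BR-\BT),\BR-\BT\rag=2\lag\BH\BR,\BR-\BT\rag\le2\lag\BH\BR-\BB,\BR-\BT\rag .
\]
Apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{lemma}\label{lem:basic}
Let $\BDelta$ be symmetric, $\BY^{\top}\BY=n\I_d$, and $\lag\BZ\BZ^{\top}+\BDelta,\BY\BY^{\top}-\BZ\BZ^{\top}\rag\ge0$. Then
\[
n-\sigma_{\min}(\BZ^{\top}\BY)\le\sqrt n\,d_F(\BY,\BZ)\le\|\BY\BY^{\top}-\BZ\BZ^{\top}\|_F\le3\sqrt d\,\|\BDelta\| .
\]
In particular, this applies when $\BY$ is a maximizer for $\BDelta\in\HH$.
\end{lemma}
\begin{proof}
The first inequality follows from $\BZ^{\top}\BY=n\BQ+\BZ^{\top}(\BY-\BZ\BQ)$, and the second is~\eqref{eq:lift}. The matrix $\BE=\BY\BY^{\top}-\BZ\BZ^{\top}$ has rank at most $2d$, and $\|\BY\BY^{\top}\|_F=\|\BZ\BZ^{\top}\|_F$. Hence
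\[
\|\BE\|_F^2=-2\lag\BZ\BZ^{\top},\BE\rag\le2\lag\BDelta,\BE\rag\le2\sqrt{2d}\,\|\BDelta\|\,\|\BE\|_F .\qedhere
\]
\end{proof}

The next result is the usual dual certificate, with its margin recorded.

\begin{proposition}\label{prop:cert}
Let $\BS$ be a maximizer for $\BDelta\in\HH$, put $\BM=\BZ\BZ^{\top}+\BDelta$, and suppose
\begin{equation}\label{eq:cond}
\|\BDelta\|\le\frac n{20},\qquad\max_i\|[\BDelta\BS]_i\|\le\frac n{20},\qquad\sigma_{\min}(\BZ^{\top}\BS)\ge\frac{9n}{10}.
\end{equation}
\begin{enumerate}
\item[(a)] The block-diagonal matrix $\BLambda$ with $\BLambda_{ii}=[\BM\BS]_i\BS_i^{\top}$ satisfies
\[
\BM\BS=\BLambda\BS,\qquad\BLambda\succeq0.85\,n\I,\qquad\BLambda-\BM\succeq\tfrac12(n\I-\BS\BS^{\top}).
\]
\item[(b)] Every $\BX$ feasible for~\eqref{def:sdp} satisfies $\lag\BM,\BS\BS^{\top}-\BX\rag\ge\frac14\|\BS\BS^{\top}-\BX\|_F^2$. So $\BS\BS^{\top}$ is the unique solution of the SDP with data $\BM$, and the maximizers for $\BDelta$ are the matrices $\BS\BQ$, $\BQ\in\Od(d)$.
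\item[(c)] For $\BQ=\PP(\BZ^{\top}\BS)$ and every $i$, we have $\|\BS_i-\BQ\|_F\le3n^{-1}\|[\BDelta\BS]_i\|_F$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) The identity $\BM\BS=\BLambda\BS$ holds by definition. Optimality in the $i$th block says that $\BS_i$ is a polar factor of $\sum_{j\ne i}\BM_{ij}\BS_j$. Since $\BM_{ii}=\I_d$, it follows that $\BLambda_{ii}\succeq0$. The eigenvalues of $\BLambda_{ii}$ are therefore the singular values of $[\BM\BS]_i=\BZ^{\top}\BS+[\BDelta\BS]_i$, which are at least $0.85\,n$.

Let $\BPi=\I-\BS\BS^{\top}/n$, an orthogonal projection. Then
\[
\|\BPi\BZ\BZ^{\top}\BPi\|=\|\BZ^{\top}\BPi\BZ\|=n-\sigma_{\min}(\BZ^{\top}\BS)^2/n\le0.19\,n .
\]
The symmetric matrix $\BLambda-\BM$ annihilates $\BS$, so
\[
\BLambda-\BM=\BPi(\BLambda-\BM)\BPi\succeq(0.85-0.19-0.05)\,n\BPi\succeq\tfrac n2\BPi .
\]

(b) We have $\lag\BLambda,\BX\rag=\Tr\BLambda=\lag\BM,\BS\BS^{\top}\rag$. Every block of $\BX$ has operator norm at most $1$, so $\|\BX\|_F^2\le n^2d=\|\BS\BS^{\top}\|_F^2$. Thus
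\[
\lag\BM,\BS\BS^{\top}-\BX\rag=\lag\BLambda-\BM,\BX\rag\ge\tfrac12\big(n^2d-\lag\BS\BS^{\top},\BX\rag\big)\ge\tfrac14\|\BS\BS^{\top}-\BX\|_F^2 .
\]
The description of the maximizers follows from~\eqref{eq:lift}.

(c) Write $\BZ^{\top}\BS=\BH\BQ$ with $\BH\succeq0.9\,n\I_d$. Since $\BLambda_{ii}\succeq0$, the block $\BS_i$ is a polar factor of $[\BM\BS]_i=\BH\BQ+[\BDelta\BS]_i$. Apply Lemma~\ref{lem:polar}.
\end{proof}

\noindent{\bf Roadmap.} Section~\ref{ss:con} shows that the GPM contracts toward a point with such a certificate. Section~\ref{ss:key} verifies~\eqref{eq:cond} for $\BDelta=\sigma\BW$, where only the middle inequality is in doubt. Section~\ref{ss:main} combines the two.

\subsection{Contraction toward the MLE}\label{ss:con}

\begin{lemma}\label{lem:con}
Let $\hS\in\Od(d)^{\otimes n}$ satisfy $\|\BA-\hS\hS^{\top}\|\le n/50$ and $\BA\hS=\BGamma\hS$ for a block-diagonal $\BGamma\succeq\frac n2\I$. Let $\BS\in\Od(d)^{\otimes n}$ and $\BQ\in\Od(d)$ satisfy $\|\BS-\hS\BQ\|_F=d_F(\BS,\hS)\le\sqrt n/5$. Then
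\[
\|\PP_n(\BA\BS)-\hS\BQ\|_F\le\tfrac12d_F(\BS,\hS).
\]
\end{lemma}
\begin{proof}
Replacing $\hS$ by $\hS\BQ$, we may assume $\BQ=\I_d$. Then $\hS^{\top}\BS$ is symmetric, so $\BE=\BS-\hS$ satisfies $\hS^{\top}\BE=-\frac12\BE^{\top}\BE$. Apply Lemma~\ref{lem:polar} to each block, with $\BB=[\BA\BS]_i$, $\BH=\BGamma_{ii}$ and $\BR=\hS_i$. Splitting $\BA=\hS\hS^{\top}+(\BA-\hS\hS^{\top})$ gives
\[
\|\PP_n(\BA\BS)-\hS\|_F\le\frac4n\|\BA\BE\|_F\le\frac4n\Big(\frac{\sqrt n}2\|\BE\|_F^2+\frac n{50}\|\BE\|_F\Big)\le\frac12\|\BE\|_F .\qedhere
\]
\end{proof}

\subsection{Bounding the correlation between the noise and the MLE}\label{ss:key}

The margin in the certificate makes the maximizer stable. It is essential that nothing is assumed about $\BDelta'$ in the next lemma.

\begin{lemma}\label{lem:stab}
Let $\BS$ be a maximizer for $\BDelta\in\HH$ satisfying~\eqref{eq:cond}. Let $\BS'$ be any maximizer for any $\BDelta'\in\HH$, and put $\delta=\|\BDelta'-\BDelta\|_F$. Then for some $\BQ\in\Od(d)$,
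\[
\|\BS'-\BS\BQ\|_F\le4\delta/\sqrt n\qquad\text{and}\qquad\|\BDelta'\BS'-\BDelta\BS\BQ\|_F\le2\sqrt n\,\delta .
\]
\end{lemma}
\begin{proof}
Let $\BE=\BS\BS^{\top}-\BS'\BS'^{\top}$. Optimality of $\BS'$ gives $\lag\BZ\BZ^{\top}+\BDelta',\BE\rag\le0$. By Proposition~\ref{prop:cert}(b),
\[
\tfrac14\|\BE\|_F^2\le\lag\BZ\BZ^{\top}+\BDelta,\BE\rag\le\lag\BDelta-\BDelta',\BE\rag\le\delta\|\BE\|_F .
\]
With~\eqref{eq:lift}, this proves the first bound. The second follows from
\[
\BDelta'\BS'-\BDelta\BS\BQ=(\BDelta'-\BDelta)\BS'+\BDelta(\BS'-\BS\BQ),\qquad\|\BS'\|=\sqrt n,\quad\|\BDelta\|\le n/20 .\qedhere
\]
\end{proof}

Set
\[
a=K\sigma\sqrt{nd},\qquad b=2\sqrt d\,a+16\sigma\sqrt{n\log n}.
\]
With $c_0=1/(200K)$, the hypothesis~\eqref{eq:sigma} gives
\begin{equation}\label{eq:ab}
b\le n/100,\qquad\sqrt d\,a\le n/200 .
\end{equation}
Let $h_i(\BDelta)$ be the largest value of $\|[\BDelta\BS]_i\|_F$ over all maximizers $\BS$ for $\BDelta$, and define
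\[
\NN=\big\{\BDelta\in\HH:\ \|\BDelta\|\le a,\ \max_ih_i(\BDelta)\le b\big\}.
\]
Limits of maximizers are maximizers, so $h_i$ is upper semicontinuous and $\NN$ is Borel. By~\eqref{eq:ab} and Lemma~\ref{lem:basic}, condition~\eqref{eq:cond} holds for every $\BDelta\in\NN$ and each of its maximizers.

\begin{proposition}\label{prop:key}
Under~\eqref{eq:sigma}, $\Pr(\sigma\BW\in\NN)\ge1-n^{-2}$.
\end{proposition}
\begin{proof}
Keep $\sigma$, and hence $\NN$, fixed. For $0<\tau\le\sigma$, put $p(\tau)=\Pr(\tau\BW\in\NN)$. Steps 1 and 2 show that
\begin{equation}\label{eq:boot}
p(\tau)\ge\tfrac12\quad\Longrightarrow\quad p(\tau)\ge1-n^{-2}.
\end{equation}

{\bf Step 1: Symmetry.} Assume $p(\tau)\ge1/2$. For $\BDelta\in\NN$ the maximizer $\BS$ is unique up to a right orthogonal factor, so
\[
\sum_{i=1}^nh_i(\BDelta)^2=\|\BDelta\BS\|_F^2\le nd\,a^2 .
\]
Hence each $\BDelta\in\NN$ lies in at least half of the $n$ sets
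\[
\NN_i=\{\BDelta\in\NN:\ h_i(\BDelta)\le2\sqrt d\,a\}.
\]
A simultaneous permutation of block rows and columns preserves $\BZ\BZ^{\top}$ and the law of $\BW$, and it permutes the sets $\NN_i$. These sets therefore have equal probability, and $\Pr(\tau\BW\in\NN_i)\ge p(\tau)/2\ge1/4$ for every $i$.

{\bf Step 2: Concentration.} Apply~\eqref{eq:norm}, and apply~\eqref{eq:conc} to each $\NN_i$ with $r=8\sqrt{\log n}$. Outside an event of probability $\frac12n^{-2}+4n^{-7}\le n^{-2}$, the matrix $\BDelta'=\tau\BW$ has norm at most $a$ and, for each $i$, lies within distance $\sigma r$ of some $\BDelta^{(i)}\in\NN_i$. Lemma~\ref{lem:stab} then gives
\[
h_i(\BDelta')\le h_i(\BDelta^{(i)})+2\sqrt n\,\sigma r\le b\qquad\text{for every }i .
\]
So $\BDelta'\in\NN$, which proves~\eqref{eq:boot}.

{\bf Step 3: Continuity.} The function $p$ is the integral over the fixed set $\NN$ of the density of $\tau\BW$, so it is continuous on $(0,\sigma]$ by dominated convergence. Since $h_i(\BDelta)\le\sqrt n\|\BDelta\|_F$, the set $\NN$ contains a neighborhood of $0$ in $\HH$. Thus $p(\tau)\to1$ as $\tau\to0$. By~\eqref{eq:boot}, $p$ never takes the value $1/2$. Therefore $p(\sigma)>1/2$, and~\eqref{eq:boot} finishes the proof.
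\end{proof}

\subsection{Proof of Theorems~\ref{thm:sdp} and~\ref{thm:main}: Tightness and convergence}\label{ss:main}

\begin{proof}[\bf Proof of Theorem~\ref{thm:sdp}]
On the event $\sigma\BW\in\NN$, Proposition~\ref{prop:cert} applies to any MLE. Part (b) gives tightness and uniqueness. Part (c) bounds the block-wise error by $3b/n\le6K\sigma(d+\sqrt{\log n})/\sqrt n$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
With probability at least $1-2n^{-2}$, we have both $\sigma\BW\in\NN$ and $\sigma(\|\BW\|+\|\BD\|)\le a$. Let $\hS$ be an MLE, and let $\BLambda$ be its certificate from Proposition~\ref{prop:cert}. Then $\BA\hS=(\BLambda+\sigma\BD)\hS$ and $\BLambda+\sigma\BD\succeq\frac n2\I$. By Lemma~\ref{lem:basic} and~\eqref{eq:ab},
\[
d_F(\hS,\BZ)\le3a\sqrt{d/n},\qquad\|\BA-\hS\hS^{\top}\|\le a+3\sqrt d\,a\le n/50 .
\]
So $\hS$ satisfies the hypotheses of Lemma~\ref{lem:con}.

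The matrix $\BPhi$ maximizes $\lag\BA,\BY\BY^{\top}\rag$ subject to $\BY^{\top}\BY=n\I_d$. Lemma~\ref{lem:basic} with $\BDelta=\sigma(\BW+\BD)$ therefore gives $d_F(\BPhi,\BZ)\le3a\sqrt{d/n}$. Since $\BS^0$ is a point of $\Od(d)^{\otimes n}$ nearest to $\BPhi$,
\[
d_F(\BS^0,\BZ)\le2d_F(\BPhi,\BZ)\le6a\sqrt{d/n}=6K\sigma d\le0.03\sqrt n .
\]
It follows that $d_F(\BS^0,\hS)\le9a\sqrt{d/n}\le\sqrt n/5$.

By Lemma~\ref{lem:con} and induction, $d_F(\BS^t,\hS)\le2^{-t}d_F(\BS^0,\hS)$ for all $t$. The same lemma gives $\|\BS^{t+1}-\BS^t\|_F\le\frac32d_F(\BS^t,\hS)$, which is summable. Hence $\BS^t$ converges, and its limit is $\BS^{\infty}=\hS\BQ$ for some $\BQ\in\Od(d)$. The claims follow, since $d_F(\cdot,\BS^{\infty})=d_F(\cdot,\hS)$ and $\BS^{\infty}(\BS^{\infty})^{\top}=\hS\hS^{\top}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}: Gaining a factor of $\sqrt d$}\label{ss:sharp}

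Condition~\eqref{eq:cond} involves only operator norms. We repeat the three steps of Proposition~\ref{prop:key} with single rows of $\BDelta\BS$ in place of blocks.

\begin{proof}[\bf Proof of Theorem~\ref{thm:sharp}]
Keep $a=K\sigma\sqrt{nd}$, and set $r=8\sqrt{d+\log n}$ and $\tilde b=4a+4\sqrt n\,\sigma r$. With $c_1=1/(160K)$ we have $\tilde b\le n/20$. Let $\tN$ be the set of $\BDelta\in\HH$ with $\|\BDelta\|\le a$ all of whose maximizers satisfy
\[
\max_i\|[\BDelta\BS]_i\|\le\tilde b,\qquad\sigma_{\min}(\BZ^{\top}\BS)\ge0.9\,n .
\]
This set is Borel by semicontinuity, as before, and it contains a neighborhood of $0$ by Lemma~\ref{lem:basic}. On it~\eqref{eq:cond} holds, so Proposition~\ref{prop:cert} gives tightness, uniqueness and the error bound $3\sqrt d\,\tilde b/n$. By Step 3 above, it suffices to prove~\eqref{eq:boot} for $p(\tau)=\Pr(\tau\BW\in\tN)$. Assume $p(\tau)\ge1/2$.

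For a unit vector $\bu\in\RR^d$, let $\tN_{i,\bu}$ be the set of $\BDelta\in\tN$ with $\|\bu^{\top}[\BDelta\BS]_i\|\le2a$. This does not depend on the choice of the maximizer $\BS$. Conjugating $\BDelta$ by $\I_n\otimes\BO$, with $\BO\in\Od(d)$, preserves $\BZ\BZ^{\top}$ and the law of $\BW$. It multiplies $[\BDelta\BS]_i$ and $\BZ^{\top}\BS$ on the left by $\BO$. Together with block permutations, this shows that $\Pr(\tau\BW\in\tN_{i,\bu})$ does not depend on $(i,\bu)$. For $\BDelta\in\tN$ we have $\|\BDelta\BS\|_F^2\le nd\,a^2$, so at least half of the $nd$ rows of $\BDelta\BS$ have norm at most $2a$. The common probability is therefore at least $1/4$.

Let $\mathcal{U}$ be a $1/2$-net of the unit sphere of $\RR^d$ with $|\mathcal{U}|\le5^d$. Then $\|\BB\|\le2\max_{\bu\in\mathcal{U}}\|\bu^{\top}\BB\|$ for every $\BB\in\RR^{d\times d}$. By~\eqref{eq:norm} and~\eqref{eq:conc}, outside an event of probability $\frac12n^{-2}+4n5^de^{-r^2/8}\le n^{-2}$, the matrix $\BDelta'=\tau\BW$ has norm at most $a$ and distance less than $\sigma r$ from every $\tN_{i,\bu}$ with $\bu\in\mathcal{U}$. By Lemma~\ref{lem:stab}, each maximizer $\BS'$ for $\BDelta'$ then satisfies
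\[
\max_i\|[\BDelta'\BS']_i\|\le2(2a+2\sqrt n\,\sigma r)=\tilde b .
\]

It remains to bound $\sigma_{\min}(\BZ^{\top}\BS')$. Take $\BDelta\in\tN$ within distance $\sigma r$ of $\BDelta'$, with maximizer $\BS$ and certificate $\BLambda$. Proposition~\ref{prop:cert}(a) gives
\[
0\preceq\BZ^{\top}(\BLambda-\BZ\BZ^{\top}-\BDelta)\BZ=(\BZ^{\top}\BS)(\BZ^{\top}\BS)^{\top}+\sum_i[\BDelta\BS]_i\BS_i^{\top}-n^2\I_d-\BZ^{\top}\BDelta\BZ .
\]
Hence $\sigma_{\min}(\BZ^{\top}\BS)^2\ge n^2-n\tilde b-na\ge0.9\,n^2$. By the first bound of Lemma~\ref{lem:stab} and $4\sigma r\le\tilde b/\sqrt n\le0.04\,n$,
\[
\sigma_{\min}(\BZ^{\top}\BS')\ge\sigma_{\min}(\BZ^{\top}\BS)-4\sigma r\ge0.94\,n-0.04\,n=0.9\,n .
\]
So $\BDelta'\in\tN$, and~\eqref{eq:boot} follows.
\end{proof}

\end{document}
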